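\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\db{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\fp}{f.p.}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{Main}{Main Result}

\begin{document}

\title[A maximum principle at the crack-tip]{A Maximum Principle for the Curvature at a Mumford-Shah Crack-Tip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andersson and Mikayelyan that the
discontinuity set of a minimizer of
$$
J(u,\Gamma)=\int_{B_1\setminus\Gamma}|\nabla u|^2dx+\HH^1(\Gamma)
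$$
is $C^{2,\alpha}$ at a crack-tip for every $\alpha<\alpha_2-3/2\approx 0.389$.

The curvature of $\Gamma$ solves a scalar integral equation with a maximum
principle, and the theorem follows by comparison with powers of the arc length.
The proof also covers $\alpha=\alpha_2-3/2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

The functional
\begin{equation}\label{MS}
J(u,\Gamma)=\int_{B_1\setminus\Gamma}|\nabla u|^2dx+\HH^1(\Gamma)
\end{equation}
is the principal part of the energy that David Mumford and Jayant Shah \cite{MS}
proposed for image segmentation. It is also the simplest energy of a brittle body
with a crack $\Gamma$. Here $B_1$ is the unit disc in the plane, $\Gamma$ is a
relatively closed subset of $B_1$ and $u\in W^{1,2}_{loc}(B_1\setminus\Gamma)$.
Accounts of the theory can be found in the monographs \cite{AFPBook},
\cite{DBook} and \cite{DF}.

At a point where $\Gamma$ ends, neither term in (\ref{MS}) dominates the other on
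small scales. For a long time it was not even known whether $\Gamma$ has a tangent
at such a point. John Andersson and Hayk Mikayelyan \cite{AM} showed that it does,
and that $\Gamma$ leaves the tangent no faster than $|x|^{2+\alpha}$. Our purpose
is to prove their theorem by a barrier argument in one variable.

We first fix the setting and recall the earlier work. After that we state the
result and explain the idea of the proof.

\subsection{Problem Setting.}

The set $\Gamma$ will always be connected. We call a pair $(u,\Gamma)$ of finite
energy a {\sl minimizer} if $J(u,\Gamma)\le J(u',\Gamma')$ whenever $\Gamma'$ is
connected and the two pairs agree outside a compact subset of $B_1$. This is weaker
than minimality among all pairs, or among pairs with a bounded number of components
as in \cite{DMS}, so both notions used in \cite{AM} are covered.

A point of $\Gamma$ is {\sl regular} if $\Gamma$ is a $C^1$ arc passing through it
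in some neighborhood. It is a {\sl spider point} if $\Gamma$ locally consists of
three $C^1$ arcs meeting there at $120^\circ$. Any other point of $\Gamma$ will be
called an {\sl end point}.

\begin{definition}\label{Close}
Let $\epsilon>0$. A pair $(u,\Gamma)$ is $\epsilon$-close to a crack-tip if
\begin{enumerate}
\item it is a minimizer of (\ref{MS}),
\item $\Gamma$ is connected, $\overline\Gamma$ meets $\partial B_1$, and the
origin is an end point of $\Gamma$,
\item there is a $\lambda\in\R$ such that, in polar coordinates,
$$
\Big\|\nabla\Big(u-\lambda\sqrt{\tfrac2\pi}\,r^{1/2}\sin(\phi/2)\Big)\Big\|_{L^2(B_1\setminus\Gamma)}\le\epsilon,
$$
where the branch of $r^{1/2}\sin(\phi/2)$ is smooth in $B_1\setminus\Gamma$.
\end{enumerate}
\end{definition}

{\bf Remark:} {\sl This includes the setting of \cite{AM}, where $\Gamma$ is a
Lipschitz curve that runs from its tip at the origin to $\partial B_1$. We need
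neither the normalization $u(0)=0$ nor the standing assumption in \cite{AM} that
$\Gamma$ is a graph near $\partial B_1$.}

\vspace{2mm}

{\bf Variations:} We will use the classical Euler-Lagrange conditions, see
\cite[Chapter 7]{AFPBook}. Variations of $u$ show that $\nabla u$, regarded as an
$L^2$ vector field, is divergence free in all of $B_1$. Domain variations give
\begin{equation}\label{DomVarReal}
\int_{B_1}\big(|\nabla u|^2\operatorname{div}\eta-2\langle\nabla u,\nabla\eta\,\nabla u\rangle\big)dx
+\int_\Gamma\operatorname{div}_\Gamma\eta\,d\HH^1=0
\end{equation}
for all $\eta\in C^1_c(B_1;\R^2)$. It is important that $\eta$ is allowed to move
the tip. On a smooth piece of $\Gamma$, with normal $\nu$ and curvature $\kappa$,
the two traces of $\nabla u$ satisfy
\begin{equation}\label{EL}
\nabla u^\pm\cdot\nu=0,\qquad |\kappa|=\big||\nabla u^+|^2-|\nabla u^-|^2\big|.
\end{equation}

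Let us identify $\R^2$ with $\C$ and put
$$
\Phi=-2\pi\Big(\frac{\partial u}{\partial x_1}-i\frac{\partial u}{\partial x_2}\Big)^2 .
$$
This function is holomorphic in $B_1\setminus\Gamma$. If $\tau$ is a unit tangent
of $\Gamma$, the two integrands in (\ref{DomVarReal}) are
$\frac1\pi\re(\Phi\,\db\eta)$ and $\re(\bar\tau\,\partial_\tau\eta)$. Testing with
$\eta$ and with $i\eta$ we obtain
\begin{equation}\label{DomVar}
\frac1\pi\int_{B_1}\Phi\,\db\eta\,dx+\int_\Gamma\bar\tau\,\partial_\tau\eta\,d\HH^1=0
\qquad\textrm{for all }\eta\in C_c^1(B_1;\C).
\end{equation}

\subsection{Background.}

We take two results from the regularity theory of the 1990s. Both are also starting
points of the earlier proofs, and neither says anything about the existence of a
tangent at the tip.

The first is the regularity theorem at flat points of David \cite{D} and of
Ambrosio, Fusco and Pallara \cite{AFP}; see \cite[Chapter 3]{DF} for a proof that
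covers connected competitors. We include the higher derivatives, which follow from
the $C^{1,\alpha}$ estimate by (\ref{EL}) and Schauder theory \cite{AFP2}.

\begin{thm}\label{Flat}
There are universal constants $\eta_0,c_0,C>0$ with the following property. Let
$(u,\Gamma)$ be a minimizer, $z\in\Gamma$ and $B_\rho(z)\subset B_1$. Assume that
$\int_{B_\rho(z)}|\nabla u|^2\le\eta_0\rho$ and that $\Gamma\cap B_\rho(z)$ is
within Hausdorff distance $\eta_0\rho$ of a diameter. Then, in $B_{c_0\rho}(z)$,
the set $\Gamma$ is the graph of a $C^\infty$ function $f$ over this diameter, $u$
is $C^\infty$ up to $\Gamma$ from both sides, and
$$
|f'|+\rho|f''|+\rho^2|f'''|\le C,\qquad \rho|\nabla u|^2\le C.
$$
\end{thm}

The second is the outcome of Bonnet's classification of blow-ups for connected
$\Gamma$ \cite{B}, together with the regularity at flat points and at spiders
\cite{D}; see also \cite{DBook}.

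\begin{thm}\label{Bonnet}
Let $(u,\Gamma)$ be a minimizer with $\Gamma$ connected. Then the points of
$\Gamma$ that are not regular form a discrete set, and at every end point $z$
$$
\lim_{r\to0}\frac1r\int_{B_r(z)}|\nabla u|^2dx=1.
$$
\end{thm}

We know of two proofs of the regularity at the tip. Andersson and Mikayelyan
\cite{AM} linearize the system for $(u,\Gamma)$ and expand the solutions of the
linear system in a non-orthogonal basis. One term in the expansion corresponds to
a spiral, and they exclude it by constructing a competitor. A second linearization
then leads from $C^{1,\alpha}$ to $C^{2,\alpha}$.

De Lellis, Focardi and Ghinassi \cite{DFG} linearize the equations for the harmonic
conjugate in logarithmic coordinates, and deduce a three annuli property from a
spectral analysis. They replace the competitor by an identity that comes from
(\ref{DomVarReal}), and obtain $|\kappa|\le Cr^{\delta_0}$ for some $\delta_0>0$.
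Their paper also treats sets $\Gamma$ that are not assumed to be connected, and
\cite{DF} allows a fidelity term. We do not consider these extensions. The recent
proof of the Mumford-Shah conjecture by Deangelis \cite{Dea} (see also \cite{OAI})
uses the regularity at the tip as a known result.

\subsection{Main Results.}

As in \cite{AM}, let $\alpha_2\approx1.889$ be the solution in $(1,2)$ of
\begin{equation}\label{Alpha2}
\tan(\pi\alpha)=-\frac2\pi\,\frac{\alpha}{\alpha^2-\frac14},
\end{equation}
and write $\alpha_*=\alpha_2-3/2$.

\begin{Main}{\sc [See Theorem \ref{MainThm}.]}
There are universal constants $\epsilon_0,C>0$ such that the following holds
whenever $(u,\Gamma)$ is $\epsilon$-close to a crack-tip with
$\epsilon\le\epsilon_0$. The set $\Gamma$ has a tangent at the origin and, after a
rotation,
$$
\Gamma\setminus\{0\}\subset\big\{(x_1,x_2);\ |x_2|<C\epsilon|x_1|^{2+\alpha},\ x_1<0\big\}
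\qquad\textrm{for every }\alpha\le\alpha_*.
$$
Moreover, the curvature of $\Gamma$ at $x$ is at most $C\epsilon|x|^{\alpha_*}$ for
$0<|x|<1/3$.
\end{Main}

The inclusion for $\alpha<\alpha_*$, with a constant depending on $\alpha$, is the
main theorem of \cite{AM}.

The idea is to eliminate $u$. A formula of L\'eger \cite{L} expresses $\Phi$ as an
integral over $\Gamma$. If we insert it in the Neumann condition and differentiate
with respect to the arc length $s$, we get an equation for the curvature alone:
$$
\LL\kappa=O(\epsilon)+\textrm{terms cubic in }\kappa .
$$
The operator is
\begin{equation}\label{DefL}
\begin{gathered}
\LL k(s)=\frac{k(s)}{s}+\pv\int_0^\infty\frac{k(s)-k(t)}{(t-s)^2}\,m(t/s)\,dt,\\
m(y)=3y^2-2y^3\ \textrm{ for }y\le1,\qquad m(y)=1\ \textrm{ for }y\ge1 .
\end{gathered}
\end{equation}
Since $m\ge0$, it has a maximum principle. It is explicit on powers: $s^{-5/4}$
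and $1$ are strict supersolutions, and $s^{\alpha_*}$ is a solution. The classical
theory gives $|\kappa|\le\delta/s$ with $\delta$ small. Near the tip this is far
below $s^{-5/4}$, so the maximum principle applies even though $\Gamma$ might a
priori be a spiral. We need no linearizing sequences, no expansion in
eigenfunctions and no iteration over scales, and the spiral needs no separate
argument.

Several ingredients are borrowed. Lemma \ref{Leger} is a local form of L\'eger's
formula, see also \cite{DBook} and \cite{DF}. That one must vary the position of
the tip was discovered in \cite{AM}, and that (\ref{DomVarReal}) already contains
this information was observed in \cite{DFG}. The harmonic conjugate is used in
\cite{BD} and \cite{DFG}. Both earlier proofs use Bonnet's monotonicity formula, as
we do, to stay close to a crack-tip on all scales. Power barriers are a standard
tool for nonlocal equations, see for instance \cite{RS}. What appears to be new is
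the equation for $\kappa$ and its maximum principle.

Section \ref{Prel} contains the a priori estimates. A reader who accepts
Proposition \ref{Apriori} will find the main argument in Sections \ref{SecEq} and
\ref{SecMain}. The action of $\LL$ on powers is computed in the Appendix.

\subsection{Notation and Conventions.}

We write $z=x_1+ix_2=re^{i\phi}$, $\db=\frac12(\partial_1+i\partial_2)$ and
$B_r=B_r(0)$. The letter $C$, and the constant in $O(\cdot)$, are universal and may
change from line to line. From now on $(u,\Gamma)$ is $\epsilon$-close to a
crack-tip and $\epsilon$ is small. In $B_1\setminus\Gamma$ we denote by $\sqrt z$
the holomorphic branch whose imaginary part appears in Definition \ref{Close}.
Note that $\Gamma$ meets $\partial B_r$ for every $r\in(0,1)$.

\section{Preliminary Estimates.}\label{Prel}

The aim of this section is to show that $\Gamma$ is almost straight on every scale,
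and straight up to an error $C\epsilon$ on the unit scale.

Since $\nabla u$ is divergence free, there is a $w\in W^{1,2}(B_1)$ such that
$u+iw$ is holomorphic in $B_1\setminus\Gamma$. Put
$D(r)=\frac1r\int_{B_r}|\nabla w|^2$. The first lemma is well known. Formula
(\ref{Mon}) is Bonnet's monotonicity formula \cite{B}, in the form recalled in
\cite[Section 3]{LLN}.

\begin{lem}\label{Conj}
For $r<1$ the $C^{1/2}(B_r)$ seminorm of $w$ is bounded in terms of $r$ only. After
adding a constant, $w=0$ on $\Gamma$. Furthermore,
\begin{equation}\label{Cacc}
\int_{B_\rho(z)}|\nabla w|^2\le C\sup_{B_{3\rho/2}(z)}w^2\qquad\textrm{if }B_{3\rho/2}(z)\subset B_1,
\end{equation}
and for almost every $r$
\begin{equation}\label{Mon}
D'(r)=\frac1r\int_{\partial B_r}\Big(w_r-\frac w{2r}\Big)^2
+\frac1{r^3}\int_{\partial B_r}\Big(w_\phi^2-\frac{w^2}4\Big).
\end{equation}
Both terms in (\ref{Mon}) are nonnegative, and $1\le D\le2\pi$.
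\end{lem}
\textsl{Proof:} If a closed disc of radius $\rho$ in $B_1$ meets $\Gamma$, we may
replace the part of $\Gamma$ in the disc by the boundary circle, and $u$ by a
constant inside. So the Dirichlet energy in the disc is at most $2\pi\rho$, and in
particular $D\le2\pi$. Discs that miss $\Gamma$ are controlled by larger concentric
discs, because $|\nabla u|^2$ is subharmonic off $\Gamma$. Morrey's lemma now gives
the H\"older estimate.

By (\ref{EL}), $w$ is constant along each regular arc. Hence $w(\Gamma)$ is
countable, by Theorem \ref{Bonnet}. It is also connected, so it is a single point.

Test $\Delta w=0$ with $\varphi\operatorname{sgn}(w)(|w|-h)^+$, where
$\varphi\in C_c^\infty(B_1)$, and let $h\to0$. This shows that
$\Delta(w^2)=2|\nabla w|^2$ in $B_1$. We get (\ref{Cacc}), and also
$rD(r)=\int_{\partial B_r}ww_r$ for almost every $r$, which gives (\ref{Mon}). The
last term in (\ref{Mon}) is nonnegative by Wirtinger's inequality, since $w$ has a
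zero on $\partial B_r$. Finally $D(0+)=1$ by Theorem \ref{Bonnet}. \qed

\vspace{2mm}

The function $\sqrt{2/\pi}\,\im\sqrt z$ has Dirichlet energy $1$ in $B_1$.
Therefore $\big|\sqrt{D(1)}-|\lambda|\big|\le\epsilon$, and
$1/2\le|\lambda|\le3$. With $\mu=-\lambda\sqrt{2/\pi}$ and $w_0=\mu\re\sqrt z$,
Definition \ref{Close} gives
\begin{equation}\label{L1}
\|\nabla(w-w_0)\|_{L^2(B_1\setminus\Gamma)}\le\epsilon,\qquad
\Big\|\Phi-\frac{\lambda^2}{z}\Big\|_{L^1(B_1)}\le C\epsilon .
\end{equation}
The first inequality controls the position of $\Gamma$ and the second its
direction. This is the content of the next two lemmas. Observe that $z+|z|$
vanishes exactly on the half-line $(-\infty,0]$.

\begin{lem}\label{Position}
Every $z\in\Gamma$ satisfies $\big|z+|z|\big|\le C\epsilon^{2/3}$. For
$z,z'\in\Gamma\setminus B_{1/8}$,
\begin{equation}\label{Cone}
\big|(z+|z|)-(z'+|z'|)\big|\le C\epsilon^{2/3}|z-z'|^{1/3},
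\end{equation}
and consequently, by Young's inequality,
\begin{equation}\label{Young}
|z-z'|\le2\big||z|-|z'|\big|+C\epsilon .
\end{equation}
\end{lem}
\textsl{Proof:} We open the crack with the square root and use a length-area
argument. The set $\Sigma=\{\zeta;\ \zeta^2\in\Gamma\}$ is connected, since
$\Gamma$ is connected and contains $0$. Let $W=0$ on $\Sigma$, and
$W(\zeta)=\pm w(\zeta^2)$ where $\zeta=\pm\sqrt{\zeta^2}$. As $w$ is continuous and
vanishes on $\Gamma$, the function $V=W-\mu\re\zeta$ is continuous and belongs to
$W^{1,2}(B_1)$. By (\ref{L1}) and conformal invariance,
$$
\int_{B_1}|\nabla V|^2\le2\epsilon^2,\qquad V=-\mu\re\zeta\ \textrm{ on }\Sigma .
$$

Let $p,q\in\Sigma$ and suppose that $\sigma=|\re(p-q)|/8>0$. By Fubini's theorem
and the Cauchy-Schwarz inequality there are circles around $p$ and $q$, with radii
in $(\sigma,2\sigma)$, such that $V$ oscillates by at most $C\epsilon$ on the arc
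that each of them has in $B_1$. Since $\Sigma$ is connected, these arcs contain
points $p',q'\in\Sigma$.

The sets $B_\sigma(p)\cap B_1$ and $B_\sigma(q)\cap B_1$ contain discs of diameter
$\sigma$. They are therefore joined by parallel segments in $B_1$ that fill a
rectangle of width $\sigma$ and length at most $2|p-q|$. On one of the segments $V$
oscillates by at most $C\epsilon(|p-q|/\sigma)^{1/2}$. This segment crosses both
arcs, so
$$
4|\mu|\sigma\le|V(p')-V(q')|\le C\epsilon\big(|p-q|/\sigma\big)^{1/2}.
$$
Thus $|\re(p-q)|\le C\epsilon^{2/3}|p-q|^{1/3}$. The choice $q=0$ gives
$|\re p|\le C\epsilon^{2/3}$.

If $z=p^2$ then $z+|z|=2p\re p$, which proves the first assertion. For (\ref{Cone})
we take the roots $p,q$ of $z,z'$ in the upper half-plane. They are close to the
imaginary axis, so $|p-q|\le2|z-z'|$. It remains to note that
$|p\re p-q\re q|\le|\re(p-q)|+|\re q|\,|p-q|$. \qed

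\begin{lem}\label{Direction}
Suppose that, for all $r$ in an open interval $I\subset(0,1)$, the set $\Gamma$
meets $\partial B_r$ in just one point, which is regular, and that the intersection
is transversal. Let $\tau_r$ be the outward unit tangent at that point. Then
$$
\int_I|\tau_r+\lambda^2|\,dr\le C\epsilon .
$$
\end{lem}
\textsl{Proof:} Let $g\in C_c^\infty(I;\C)$ and use $\eta(z)=-\int_{|z|}^1g$ in
(\ref{DomVar}). Since $\frac1\pi\int z^{-1}\db\eta\,dx=-\eta(0)=\int_Ig$, it
follows from (\ref{L1}) that
$\big|\int_I(\bar\tau_r+\lambda^2)g\,dr\big|\le C\epsilon\sup|g|$. \qed

\begin{prop}\label{Apriori}
For every $\delta\in(0,1/10]$ there is an $\epsilon_\delta>0$ such that the
following holds for $\epsilon\le\epsilon_\delta$, with $C$ independent of $\delta$.
The set $\Gamma\cap B_{1/2}$ is an arc, smooth away from the origin. Let
$\gamma(s)$ be its parametrization by arc length with $\gamma(0)=0$, and write
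$\tau=\gamma'=e^{i\theta}$ and $\kappa=\theta'$. Then
$\frac d{ds}|\gamma|\ge9/10$ and
\begin{align}
|\kappa(s)|&\le\delta/s&&\textrm{for }0<s\le2/5,\label{AllScales}\\
|\kappa(s)|+|\tau(s)+1|&\le C\epsilon&&\textrm{for }1/10\le s\le2/5,\label{UnitScale}\\
\big|z+|z|\big|&\le C\epsilon&&\textrm{for all }z\in\Gamma.\label{Height}
\end{align}
\end{prop}
\textsl{Proof:} Call $z\in\Gamma$ {\sl good} if it is regular, it is the only point
of $\Gamma$ on $\partial B_{|z|}$, and the angle between $\Gamma$ and the radius at
$z$ is at most $1/10$.

\vspace{2mm}

{\bf Claim 1:} {\sl There is a universal $K$ such that all $z\in\Gamma$ with
$1/4\le|z|\le1-2K\epsilon$ are good. Moreover $|\lambda^2-1|\le C\epsilon$ and
$1\le D\le1+C\epsilon$.}

\vspace{1mm}

{\sl Proof of Claim 1:} Let $\rho=K\epsilon$, where we choose first $K$ large and
then $\epsilon$ small. The Dirichlet energy in $B_\rho(z)$ is at most
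$2\epsilon^2+C\rho^2\le\eta_0\rho$. If $z'\in\Gamma$ and $|z'|=|z|+h$ with
$|h|\le\rho$, then (\ref{Young}) and (\ref{Cone}) give
$|z'-(z-h)|\le CK^{-2/3}\rho$. There is such a $z'$ for every $h$. So
$\Gamma\cap B_\rho(z)$ is within Hausdorff distance $CK^{-2/3}\rho$ of the
horizontal diameter.

By Theorem \ref{Flat} and interpolation, $\Gamma\cap B_{c_0\rho/2}(z)$ is a graph
with slope at most $CK^{-1/3}$. The graph is almost radial by Lemma \ref{Position},
and it contains all of $\Gamma\cap\partial B_{|z|}$ by (\ref{Young}). Hence $z$ is
good. Since $|\tau_r|=1$, Lemma \ref{Direction} with $I=(1/4,1/2)$ gives
$|\lambda^2-1|\le C\epsilon$. Therefore $D\le D(1)\le1+C\epsilon$.

\vspace{2mm}

{\bf Claim 2:} {\sl If $\epsilon_\delta$ is small, all $z\in\Gamma$ with
$0<|z|\le1/2$ are good, and at these points $|\kappa|\le\delta/(2|z|)$ and
$|\nabla u^\pm|^2\le C/|z|$.}

\vspace{1mm}

{\sl Proof of Claim 2:} Suppose that this fails at points $z_j$ for minimizers
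$(u^j,\Gamma^j)$ with $\epsilon_j\to0$. Let $w^j$ be the conjugates, and put
$w_j(z)=|z_j|^{-1/2}w^j(z_jz)$ and $\Gamma_j=\Gamma^j/z_j$, so that $1\in\Gamma_j$.
By Lemma \ref{Conj} a subsequence of $w_j$ converges to some $w_\infty$, weakly in
$W^{1,2}(B_2)$ and locally uniformly.

By Claim 1 the integrals in $r$ of both terms in (\ref{Mon}) tend to zero. Hence
$w_\infty=r^{1/2}g(\phi)$, where $g(0)=g(2\pi)=0$ and
$\int_0^{2\pi}(g'^2-g^2/4)\le0$. This forces $g=c\sin(\phi/2)$. Here $|c|\le C$ by
the H\"older bound, and $c\ne0$ by (\ref{Cacc}) and $D\ge1$.

Now $w_j$ vanishes on $\Gamma_j$, and $\Gamma_j$ meets every circle $\partial B_r$
with $r<2$. It follows that $\Gamma_j$ converges to the positive real axis in the
Hausdorff sense, locally in $B_2$. Also, by (\ref{Cacc}),
$\limsup_j\int_{B_\rho(1)}|\nabla w_j|^2\le C\rho^2$ for $\rho\le1/2$. So Theorem
\ref{Flat} applies in $B_\rho(1)$, for a universal $\rho$ and all large $j$. It
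gives the gradient bound. The graphs that it provides are bounded in $C^3$ and tend
to zero uniformly, hence in $C^2$. For large $j$ they contain
$\Gamma_j\cap\partial B_1$. So the claim does hold at $z_j$ for large $j$, a
contradiction.

\vspace{2mm}

The two claims show that $\Gamma\cap B_{1-2K\epsilon}$ is an arc $\gamma$ with
$\frac d{ds}|\gamma|\ge9/10$, and they give (\ref{AllScales}). Lemma
\ref{Direction} with $I=(0,1-2K\epsilon)$ yields $\int|\tau+1|\,ds\le C\epsilon$,
and so $|\gamma(s)+s|\le C\epsilon$. This proves (\ref{Height}) on the arc. The
rest of $\Gamma$ is within distance $C\epsilon$ of the arc by (\ref{Young}), so
(\ref{Height}) holds there too.

\vspace{2mm}

{\bf Claim 3:} {\sl The estimate (\ref{UnitScale}) holds.}

\vspace{1mm}

{\sl Proof of Claim 3:} Over $I=[-9/20,-1/20]$ the set $\Gamma$ is the graph of a
function $f$ with $|f|\le C\epsilon$ and $|f'|+|f''|\le C$. Let $v=w-w_0$. Since
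$|\nabla w_0|$ is the same on both sides of $\Gamma$, and $|\nabla w^\pm|\le C$,
equation (\ref{EL}) gives $|f''|\le C(|\nabla v^+|+|\nabla v^-|)$.

On either side, $w_0$ is the restriction of a smooth function that vanishes on the
negative axis. The boundary values $g(x)=-w_0(x,f(x))$ of $v$ therefore satisfy
$|g|\le C\epsilon$ and $|g''|\le C(|f|+|f'|+|f''|)$. Let $d(x)$ be the distance
from $x\in I$ to $\partial I$, and let $0<h\le d(x)/2$. The boundary gradient
estimate for harmonic functions \cite[Corollary 8.36]{GT}, scaled to a disc of
radius $h$, gives
$$
|\nabla v^\pm(x,f(x))|\le C\Big(\frac{\|\nabla v\|_{L^2}+\max|g|}{h}+h\max|g''|\Big),
$$
with maxima over $[x-h,x+h]$. We use (\ref{L1}) and
$\max|f'|\le C(\epsilon/h+h\max|f''|)$ to conclude that
$$
|f''(x)|\le C\Big(\frac\epsilon h+h\max_{[x-h,x+h]}|f''|\Big).
$$
Put $M=\max_Id\,|f''|$ and take $h=\beta d(x)$. Then
$M\le C\epsilon/\beta+C\beta M$, and a small universal $\beta$ gives
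$M\le C\epsilon$. This bounds $f''$, and then $f'$, by $C\epsilon$ where
$d\ge1/40$. Since $|\gamma(s)+s|\le C\epsilon$, the claim follows. \qed

\section{An Equation for the Curvature.}\label{SecEq}

Let $\delta\le1/10$ and $\epsilon\le\epsilon_\delta$. It is convenient to have a
curve defined on $[0,\infty)$. We therefore keep $\gamma$ on $[0,2/5]$ and continue
it along its tangent ray, so that $\kappa=0$ on $(2/5,\infty)$. The total turning
between two points satisfies
\begin{equation}\label{Omega}
\omega(s,t):=\Big|\int_s^t|\kappa(\sigma)|\,d\sigma\Big|\le\delta\,|\ln(t/s)|.
\end{equation}
Projecting a chord on $\tau(t)$ we get, for $0\le s<t$,
\begin{equation}\label{ChordArc}
|\gamma(t)-\gamma(s)|\ge\int_s^t\big(1-\delta\ln(t/\sigma)\big)d\sigma\ge\tfrac9{10}(t-s).
\end{equation}
In particular the new curve is simple, and it coincides with $\Gamma$ in $B_{1/3}$.

\begin{lem}\label{Leger}{\sc [L\'eger's formula.]}
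For $z\in B_{1/5}\setminus\Gamma$,
$$
\Phi(z)=G(z)+H(z),\qquad G(z)=\int_0^\infty\frac{dt}{(\gamma(t)-z)^2},
$$
where $H$ is holomorphic in $B_{1/5}$ and $|H|+|H'|\le C\epsilon$ in $B_{1/10}$.
\end{lem}
\textsl{Proof:} Fix $\chi\in C_c^\infty(B_{1/3})$ with $\chi=1$ in $B_{1/5}$. In
(\ref{DomVar}) we take $\eta(\zeta)=\chi(\zeta)/(\zeta-z)$, smoothed in a small
disc around $z$ that misses $\Gamma$. By the formulas of Stokes and Cauchy, that
disc contributes $\Phi(z)$. Thus
$$
\Phi(z)+\frac1\pi\int_{B_1}\frac{\Phi\,\db\chi}{\zeta-z}
+\int_0^\infty\bar\tau\,\frac d{dt}\Big(\frac{\chi(\gamma)}{\gamma-z}\Big)dt=0 .
$$
In the last integral we write $\chi=1-(1-\chi)$. The first part gives $-G(z)$, and
we integrate the second by parts. We also have
$\int\db\chi/(\zeta(\zeta-z))=0$, because the residues at $0$ and $z$ cancel. Hence
$$
H(z)=-\frac1\pi\int_{B_1}\Big(\Phi-\frac{\lambda^2}\zeta\Big)\frac{\db\chi}{\zeta-z}
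+i\int_{1/5}^{2/5}\kappa\,\bar\tau\,\frac{1-\chi(\gamma)}{\gamma-z}\,dt .
$$
The lemma follows from (\ref{L1}) and (\ref{UnitScale}). \qed

\vspace{2mm}

We will need the boundary values of $G$ and $G'$. Write $\langle F\rangle$ for the
mean of the two one-sided limits of $F$ at $\gamma(s)$, where $0<s<1/10$. Write
$\fp\int$ for Hadamard's finite part, that is, the constant term in the expansion
of $\int_{|t-s|>h}$ in powers of $h$. For smooth $g$ supported near $s$ and
$n\ge1$,
\begin{equation}\label{Plemelj}
\Big\langle\int\frac{g(t)\,dt}{(\gamma(t)-z)^n}\Big\rangle
=\fp\int\frac{g(t)\,dt}{(\gamma(t)-\gamma(s))^n}.
\end{equation}
For $n=1$ this is Plemelj's formula \cite[Chapter 2]{Mu}. For $n>1$ an integration
by parts replaces $(g,n)$ by $((g\bar\tau)'/(n-1),n-1)$ on both sides. Indeed, the
boundary terms at $s\pm h$ add up to an odd function of $h$, which has no constant
term. By a partition of unity, (\ref{Plemelj}) applies to $G$ and $G'$.

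\begin{prop}\label{Equation}
Let $\LL$ be the operator (\ref{DefL}). For $0<s<1/10$ we have
$|\LL\kappa(s)|\le CR(s)$, where
$$
R(s)=\epsilon+\epsilon|\kappa(s)|+|\kappa(s)|\int_0^\infty\frac{\omega(s,t)^2}{(t-s)^2}\,dt
+\int_0^\infty\frac{\omega(s,t)^3}{|t-s|^3}\,dt .
$$
\end{prop}
\textsl{Proof:} The Neumann condition says that $\nabla u^\pm$ is a real multiple
of $\tau$. So $\tau^2\Phi$ is real on both sides of $\Gamma$. We differentiate
$\im(\tau^2\langle\Phi\rangle)=0$ in $s$, using $\tau'=i\kappa\tau$, and get
$$
\im\big(\tau^3\langle\Phi'\rangle\big)+2\kappa\re\big(\tau^2\langle\Phi\rangle\big)=0 .
$$
Fix $s$ and define $Z(t)$ by $\gamma(t)-\gamma(s)=\tau(s)(t-s)Z(t)$. By Lemma
\ref{Leger} and (\ref{Plemelj}),
\begin{equation}\label{Exact}
2\fp\int_0^\infty\frac{\im(Z^{-3})}{(t-s)^3}\,dt
+2\kappa(s)\fp\int_0^\infty\frac{\re(Z^{-2})}{(t-s)^2}\,dt
=O\big(\epsilon+\epsilon|\kappa(s)|\big).
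\end{equation}

The number $Z(t)$ is the mean of $e^{i(\theta-\theta(s))}$ between $s$ and $t$. The
mean of $\theta-\theta(s)$ over the same interval is
$$
\psi(t)=\frac1{t-s}\int_s^t(t-\sigma)\kappa(\sigma)\,d\sigma .
$$
With $\omega=\omega(s,t)$ we have $|\psi|\le\omega$, $\re Z=1+O(\omega^2)$ and
$\im Z=\psi+O(\omega^3)$. Also $9/10\le|Z|\le1$ by (\ref{ChordArc}). Therefore
$$
\re(Z^{-2})=1+O(\omega^2),\qquad \im(Z^{-3})=-3\psi+O(\omega^3);
$$
for $\omega\ge1$ both estimates are trivial. Since
$\fp\int_0^\infty(t-s)^{-2}dt=-1/s$, equation (\ref{Exact}) becomes
\begin{equation}\label{Almost}
-6\fp\int_0^\infty\frac{\psi(t)}{(t-s)^3}\,dt-\frac{2\kappa(s)}s=O(R(s)).
\end{equation}

It remains to identify the left side. In the definition of $\psi$ we write
$\kappa(\sigma)=\kappa(s)-(\kappa(s)-\kappa(\sigma))$. The constant part
contributes $3\kappa(s)/s$, so the left side of (\ref{Almost}) equals
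$$
\frac{\kappa(s)}s+6\pv\int_0^\infty\frac1{(t-s)^4}\int_s^t(t-\sigma)\big(\kappa(s)-\kappa(\sigma)\big)\,d\sigma\,dt .
$$
If we pair $t$ with $2s-t$ for $t<2s$, and $\sigma$ with $2s-\sigma$, the double
integral converges absolutely. We may thus integrate in $t$ first. We have
\begin{align*}
6\int_\sigma^\infty\frac{t-\sigma}{(t-s)^4}\,dt&=\frac1{(\sigma-s)^2}&&\textrm{for }\sigma>s,\\
6\int_0^\sigma\frac{\sigma-t}{(t-s)^4}\,dt&=\frac{3(\sigma/s)^2-2(\sigma/s)^3}{(\sigma-s)^2}&&\textrm{for }\sigma<s .
\end{align*}
So the left side of (\ref{Almost}) is $\LL\kappa(s)$. \qed

\section{$C^{2,\alpha}$-Regularity by Comparison.}\label{SecMain}

We can now prove the main result. All we need to know about $\LL$ is that $m\ge0$
and that, by Proposition \ref{Powers},
\begin{equation}\label{Three}
\LL1=\frac1s,\qquad \LL\big(s^{-5/4}\big)\ge\frac{s^{-5/4}}{2s},\qquad \LL\big(s^{\alpha_*}\big)=0 .
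\end{equation}

\begin{thm}\label{MainThm}
There are universal constants $\epsilon_0,C>0$ with the following property. If
$(u,\Gamma)$ is $\epsilon$-close to a crack-tip and $\epsilon\le\epsilon_0$, then
\begin{equation}\label{Decay}
|\kappa(s)|\le C\epsilon s^{\alpha_*}\qquad\textrm{for }0<s\le2/5 .
\end{equation}
In particular $\Gamma\cap B_{1/3}$ is a $C^2$ arc up to the origin, where its
curvature vanishes. After a rotation by an angle of at most $C\epsilon$, the
tangent at the origin is the $x_1$-axis and, for all $\alpha\le\alpha_*$,
\begin{equation}\label{Inclusion}
\Gamma\setminus\{0\}\subset\big\{(x_1,x_2);\ |x_2|<C\epsilon|x_1|^{2+\alpha},\ x_1<0\big\}.
\end{equation}
\end{thm}
\textsl{Proof:} We compare $\kappa$ with two barriers of the form
$$
b(t)=b_0(t)+\beta t^{-5/4},\qquad\beta>0,
$$
first with $b_0=1$ and then with $b_0=\min(t,1)^{\alpha_*}$. In both cases we show
that
$$
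A=\sup_{t>0}\frac{|\kappa(t)|}{b(t)}
$$
is at most $C\epsilon$, with $C$ independent of $\beta$. Letting $\beta\to0$ then
gives $|\kappa|\le C\epsilon b_0$.

The quotient $|\kappa|/b$ tends to zero as $t\to0$ by (\ref{AllScales}). It is at
most $C\epsilon$ for $t\ge1/10$ by (\ref{UnitScale}). We may therefore assume that
the supremum is attained at some $s\in(0,1/10)$. Then $\kappa$ or $-\kappa$ lies
below $Ab$ on $(0,\infty)$ and touches it at $s$. Since $m\ge0$, the definition of
$\LL$ and Proposition \ref{Equation} give
\begin{equation}\label{Touch}
A\,\LL b(s)\le|\LL\kappa(s)|\le CR(s).
\end{equation}

\vspace{2mm}

{\bf Claim 1:} {\sl If $\delta$ and $\epsilon$ are small enough, then
$|\kappa|\le C\epsilon$.}

\vspace{1mm}

{\sl Proof of Claim 1:} Let $b_0=1$. Then $\LL b(s)\ge b(s)/(2s)$ by (\ref{Three}).
From (\ref{Omega}) and $|\kappa|\le Ab$ we see that the last two terms of $R(s)$
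are at most
$$
\delta^2A\int_0^\infty\frac{\ln^2(t/s)}{(t-s)^2}\Big(b(s)+\frac1{t-s}\int_s^tb(\sigma)\,d\sigma\Big)dt
\le C\delta^2\,\frac{Ab(s)}s .
$$
To check the inequality, treat the two powers in $b$ separately and substitute
$t=sy$. The resulting integrands are bounded near $y=1$, are
$O(y^{-1/4}\ln^2y)$ near $0$, and are $O(y^{-2}\ln^2y)$ near infinity. Now
(\ref{Touch}) gives
$$
\frac{Ab(s)}{2s}\le C\epsilon+C(\epsilon+\delta^2)\frac{Ab(s)}s .
$$
We fix $\delta$, and then $\epsilon_0\le\epsilon_\delta$, so small that
$C(\epsilon_0+\delta^2)\le1/4$. Since $b(s)/s\ge1$, it follows that
$A\le C\epsilon$.

\vspace{2mm}

{\bf Claim 2:} {\sl The estimate (\ref{Decay}) holds.}

\vspace{1mm}

{\sl Proof of Claim 2:} By Claim 1, and since $\kappa=0$ on $(2/5,\infty)$, we have
$\omega(s,t)\le C\epsilon\min(|t-s|,1)$. Hence $R\le C\epsilon$. Let
$b_0=\min(t,1)^{\alpha_*}$. For $s<1/10$ it follows from (\ref{Three}) that
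$$
\LL b(s)\ge\LL\big(b_0-t^{\alpha_*}\big)(s)=\int_1^\infty\frac{t^{\alpha_*}-1}{(t-s)^2}\,dt
\ge\frac{\alpha_*}{1-\alpha_*}.
$$
So (\ref{Touch}) gives $A\le C\epsilon$.

\vspace{2mm}

By (\ref{Decay}) the limit $\tau(0)$ exists and
$|\tau(s)-\tau(0)|\le C\epsilon s^{1+\alpha_*}$. Together with (\ref{UnitScale})
this gives $|\tau(0)+1|\le C\epsilon$. We rotate so that $\tau(0)=-1$, which only
changes the constant in (\ref{Height}). Then
$$
|\gamma(s)+s|\le C\epsilon s^{2+\alpha_*}\qquad\textrm{for }0<s\le2/5,
$$
so these points satisfy $x_1\le-s/2$ and $|x_2|\le C\epsilon|x_1|^{2+\alpha_*}$.
The remaining points of $\Gamma\setminus\{0\}$ lie outside $B_{1/3}$. By
(\ref{Height}) they satisfy $x_1\le-1/4$ and $|x_2|\le C\epsilon$. This proves
(\ref{Inclusion}) for $\alpha=\alpha_*$, and hence for all smaller $\alpha$, since
$|x_1|<1$. \qed

\appendix

\section{Analysis of the Operator $\LL$.}

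\begin{prop}\label{Powers}
For $-3<a<1$ we have $\LL(s^a)=c(a)s^{a-1}$, where
$$
c(a)=\pi a\cot(\pi a)-\frac a{a+1}-\frac a{a+2}
$$
and the singularities at $a=0,-1,-2$ are removable. In particular $c(0)=1$ and
$c(-5/4)=\frac54\big(\pi-\frac83\big)>\frac12$. The only zero of $c$ in $(0,1)$ is
$\alpha_*$.
\end{prop}
\textsl{Proof:} The substitution $t=sy$ gives $\LL(s^a)=c(a)s^{a-1}$ with
\begin{equation}\label{cInt}
c(a)=1+\pv\int_0^\infty\frac{1-y^a}{(1-y)^2}\,m(y)\,dy .
\end{equation}
Since $m(y)=O(y^2)$ at the origin, this is analytic in the strip $-3<\re a<1$. It
is therefore enough to evaluate it for $0<a<1$. An integration by parts and Euler's
integral give
$$
\pv\int_0^\infty\frac{1-y^a}{(1-y)^2}\,dy=-1+a\pv\int_0^\infty\frac{y^{a-1}}{1-y}\,dy=-1+\pi a\cot(\pi a).
$$
On $(0,1)$ we have $m(y)=1-(1-y)^2(1+2y)$, so we must subtract
$$
\int_0^1(1-y^a)(1+2y)\,dy=\frac a{a+1}+\frac a{a+2}.
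$$
This proves the formula for $c$.

By (\ref{cInt}) the function $c$ is concave. As $c(0)=1$ and $c(1/2)=-8/15$, it has
exactly one zero in $(0,1)$. With $\alpha=a+3/2$ we may write
$$
c(a)=-\pi a\Big(\tan(\pi\alpha)+\frac2\pi\,\frac\alpha{\alpha^2-\frac14}\Big).
$$
Equation (\ref{Alpha2}) has no solution in $(1,3/2)$, where its two sides have
opposite signs. So it has exactly one solution $\alpha_2$ in $(1,2)$, and the zero
of $c$ is $\alpha_2-3/2$. \qed

\end{document}
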